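\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{{\{0,1\}^\mathbb{N}}}
\newcommand{\Baire}{{\mathbb{N}^\mathbb{N}}}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\win}{\mathrm{Win}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\spe}{\mathrm{SPE}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\lpo}{\mathrm{LPO}}
\newcommand{\lem}{\mathrm{LEM}}
\newcommand{\sep}{\mathrm{Sep}}
\newcommand{\lex}{\mathrm{Lex}}
\newcommand{\val}{\mathrm{val}}
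\newcommand{\pr}{\mathrm{par}}
\newcommand{\leqW}{\leq_{\mathrm{W}}}
\newcommand{\leW}{<_{\mathrm{W}}}
\newcommand{\equivW}{\equiv_{\mathrm{W}}}

\title{Weihrauch degrees of equilibria\\ throughout the difference hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Weihrauch degrees of finding winning strategies and Nash equilibria in infinite sequential games at every countable level of the difference hierarchy. For any number of players with linear preferences over finitely many outcomes, finding a Nash equilibrium at level $\alpha$ amounts to separating two $\Sigma^0_\alpha$-sets and finding the lexicographically least member of a $\Sigma^0_\alpha$-set of tuples. This is strictly harder than the antagonistic case, even for two players and open or closed outcome sets.
\end{abstract}

\section{Overview}
We study how non-computable it is to solve a game in which the players jointly build an infinite binary sequence. Let $\D_\alpha$ be the $\alpha$-th level of the Hausdorff difference hierarchy. Write $\win_\alpha$ for the task of naming the winner of a game with winning set in $\D_\alpha$, and $\Det_\alpha$ for the task of finding a Nash equilibrium of such a game. The main theorem of \name{Le Roux} and \name{Pauly} \cite[Theorem 15]{lrp} classifies the finite levels:
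\[\win_{n+1} \equivW \lpo^{[n]} \qquad\text{and}\qquad \Det_{n+1} \equivW \C_\Cantor^{[n]}.\]

They leave two questions open. The first concerns the transfinite levels, where they give only upper bounds, and only for $\D_\omega$. The second concerns games that are not antagonistic. Let $\NE_\alpha$ be the task of finding a Nash equilibrium when countably many players have linear preferences over finitely many outcomes, and each upper set of outcomes corresponds to a set of plays in $\D_\alpha$ or its dual class. No $\NE_\alpha$ is classified in \cite{lrp}. At the first level the bounds are $\C_\Cantor \times \lpo^* \leqW \NE_1 \leqW \lim$ \cite[Corollary 32]{lrp}.

We answer both questions. Let $\lem_\alpha$ decide a $\Sigma^0_\alpha$-statement, and let $\sep_\alpha$ separate two disjoint $\Sigma^0_\alpha$-subsets of $\N$. Let $\lex_\alpha$ take $n$ and a non-empty $\Sigma^0_\alpha$-subset of $\N^n$, and return its lexicographically least element. For antagonistic games, $\NE^{ap}_\alpha$ asks for a Nash equilibrium and $\spe_\alpha$ for a subgame-perfect one.

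\begin{theorem*}
For every countable ordinal $\alpha \geq 1$:
\begin{gather*}
\win_\alpha \equivW \lem_\alpha, \qquad \Det_\alpha \equivW \sep_\alpha, \qquad \NE_\alpha \equivW \sep_\alpha \times \lex_\alpha,\\
\NE^{ap}_\alpha \equivW \sep_\alpha \times \lem_\alpha^*, \qquad \spe_\alpha \equivW \widehat{\lem_\alpha}.
\end{gather*}
Moreover, $\Det_\alpha \leW \NE^{ap}_\alpha \leW \NE_\alpha \leW \spe_\alpha$.
\end{theorem*}

The reductions are uniform in a presentation of $\alpha$, and they are computable outright when $\alpha$ is computable. For finite $\alpha$, the equivalences for $\win$, $\Det$, $\NE^{ap}$ and $\spe$ are those of \cite{lrp}, and our proofs of them adapt several of its constructions. The classification of $\NE_\alpha$ needs different arguments and is new at every level. At the first level it shows that neither of the known bounds is sharp:

\begin{theorem*}
$\C_\Cantor \times \lpo^* \;\leW\; \NE_1 \;\equivW\; \C_\Cantor \times \coprod_{n \in \N} (\lpo^*)^{(n)} \;\leW\; \lim$.
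\end{theorem*}

So antagonistic games need one round of finitely many $\lpo$-questions, whereas general games need a number of rounds that grows with the number of outcomes. Two players already give the full degree, while no bounded number of outcomes does.

In reverse mathematics, \name{Nemoto}, \name{MedSalem} and \name{Tanaka} \cite{nmt} showed that $\Delta^0_2$-determinacy on Cantor space is equivalent to $\mathrm{ATR}_0$. Finer Wadge classes were treated by \name{Nemoto} \cite{nemoto}, and all finite levels at once by \name{Pacheco} and \name{Yokoyama} \cite{py}. In the Weihrauch lattice, \name{Pauly} \cite{ordinals} introduced transfinite iteration. Games on Baire space were studied by \name{Kihara}, \name{Marcone} and \name{Pauly} \cite{kmp} and by \name{Pradic} and \name{Price} \cite{pp}, and multiplayer games in strategic form by \name{Crook} and \name{Pauly} \cite{cp}. To our knowledge, neither question above has been settled in this literature. The problem $\lex_1$ corresponds to computing with an ordinal bound below $\omega^\omega$ on the mind changes; for such degrees see \name{de Brecht} \cite{debrecht} and \name{Rauzy} \cite{rauzy}.

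\section{Fundamentals}
\subsection{Background on Weihrauch reducibility}
We follow \cite{bgp,lrp}. We have $f \leqW g$ if a name of an $f$-instance can be computably turned into a name of a $g$-instance, such that any solution of the latter, together with the original name, computes a solution of the former. Allowing continuous maps in place of computable ones gives \emph{continuous reducibility}.

We write $f \times g$ for the product, $f^*$ and $\widehat{f}$ for finite and countable parallelization, and $f \star g$ for using $g$ and then $f$. The $n$-fold $\star$-product is $f^{(n)}$, and the $n$-th jump is $f^{[n]}$. The problem $\lpo$ decides a $\Sigma^0_1$-statement, $\C_\Cantor$ finds a point in a non-empty closed subset of Cantor space, and $\UC_\Baire$ finds the point in a closed singleton of Baire space.

\subsection{The difference hierarchy}
Fix a countable ordinal $\alpha \geq 1$ and a \emph{presentation} of $\alpha+1$: a well-ordering of this type on a subset of $\N$, with its endpoints and its successor and parity functions. All computations may consult the presentation, and none depends on $\alpha$ in any other way. If $\alpha$ is computable, we choose a computable presentation.

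As in \cite{lrp}, a set $D \in \D_\alpha$ is named by open sets $(U_\beta)_{\beta < \alpha}$ in $\Cantor$. Here $p \in D$ iff the least $\beta$ with $p \in U_\beta$ (taken to be $\alpha$ if there is none) differs from $\alpha$ in parity. The class of complements is $\overline{\D_\alpha}$. We work with the familiar description by mind changes. Elements of $\{0,1\}^*$ are called \emph{nodes}.

\begin{definition}
An \emph{approximation} of $D \subseteq \Cantor$ consists of a \emph{counter} $r : \{0,1\}^* \to \alpha+1$ and a \emph{label} $\ell : \{0,1\}^* \to \{0,1\}$ such that:
\begin{enumerate}
\item $r(ui) \leq r(u)$, and $r(ui) = r(u)$ implies $\ell(ui) = \ell(u)$;
\item $p \in D$ iff the labels along $p$ are eventually $1$.
\end{enumerate}
\end{definition}

The nodes with counter $\alpha$ are closed under prefixes, so they all carry the same label.

\begin{lemma}\label{lem:approx}
Names of $D \in \D_\alpha$ can be computably translated to and from approximations of $D$ with label $0$ at all nodes with counter $\alpha$. The same holds for $\overline{\D_\alpha}$ and label $1$.
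\begin{proof}
Given $(U_\beta)_{\beta<\alpha}$, let $r(u)$ be the least $\beta$ such that a prefix of $u$ enters $U_\beta$ in the first $|u|$ steps of a joint enumeration, or $\alpha$ if there is none. Put $\ell(u) = 1$ iff $\pr(r(u)) \neq \pr(\alpha)$.

Conversely, given $(r,\ell)$, let $r'(u)$ be whichever of $r(u)$ and $r(u)+1$ satisfies $\ell(u) = 1 \Leftrightarrow \pr(r'(u)) \neq \pr(\alpha)$. Then $r'$ is bounded by $\alpha$ and does not increase along extensions. Let $U_\beta$ consist of the sequences having a prefix $u$ with $r'(u) \leq \beta$. For $\overline{\D_\alpha}$, flip the labels.
\end{proof}
\end{lemma}

\subsection{The games and the problems}
A \emph{game} has a countable set of players, a map assigning an owner to each node, a finite set $O$ of outcomes, a valuation $v : \Cantor \to O$, and a linear preference $\prec_a$ on $O$ for each player $a$. A \emph{profile} is a map $\sigma : \{0,1\}^* \to \{0,1\}$, and a player's strategy is its restriction to the nodes he owns. A profile is a \emph{Nash equilibrium} if no player can obtain an outcome he strictly prefers by changing only his own strategy. It is \emph{subgame-perfect} if this holds from every starting node. A game is \emph{antagonistic} if it has two players with mutually inverse preferences.

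A game \emph{at level $\alpha$} is given by $|O|$, tables for the owners and preferences, and an approximation of $\{p \mid v(p) \succeq_a o\}$ for each $a$ and $o$. The problem $\NE_\alpha$ maps such a game to its Nash equilibria, and $\NE_\alpha^{ap}$ is its restriction to antagonistic games. The problem $\spe_\alpha$ maps antagonistic games to their subgame-perfect equilibria. By Lemma \ref{lem:approx}, these are the problems $\NE_\Gamma$, $\NE^{ap}_\Gamma$ and $\spe_\Gamma$ of \cite{lrp} for $\Gamma = \D_\alpha \cup \overline{\D_\alpha}$.

The inputs of $\win_\alpha$ and $\Det_\alpha$ are two-player win/lose games in which the first player's winning set is in $\D_\alpha$. The former returns the player who has a winning strategy, and the latter a Nash equilibrium.

To say that a player \emph{names a number} $j$ means that he makes the moves $0^j1$. He \emph{stalls} if he plays $0$ forever instead.

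\subsection{The benchmark problems}
We code $\Sigma^0_\beta$-statements by infinitary formulas in the usual way. A \emph{$0$-code} is a truth value. For $1 \leq \beta \leq \alpha$, a \emph{$\beta$-code} is a sequence $(\beta_j,c_j)_{j \in \N}$, where $\beta_j < \beta$ and $c_j$ is a $\beta_j$-code. It is \emph{true} iff some $c_j$ is false. Codes are stored as elements of $\Baire$ by tupling.

\begin{lemma}\label{lem:codes}
Let $\beta \geq 1$. We can compute $\beta$-codes for the statement given by a $\gamma$-code with $\gamma \leq \beta$, for its negation if $\gamma < \beta$, and for countable disjunctions and finite conjunctions of $\beta$-codes.
\begin{proof}
The constant sequence $(\gamma,c)$ negates $c$. A $\gamma$-code with $1 \leq \gamma \leq \beta$ is already a $\beta$-code, and a $0$-code can be negated twice. For disjunctions, merge the sequences. For conjunctions, use
\[\textstyle\bigvee_j \neg c_j \wedge \bigvee_k \neg d_k \;\Leftrightarrow\; \bigvee_{j,k} \neg(c_j \vee d_k),\]
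where $c_j \vee d_k$ has a code at the larger of the two levels.
\end{proof}
\end{lemma}

\begin{definition}\leavevmode
\begin{enumerate}
\item $\lem_\alpha$ maps an $\alpha$-code to its truth value.
\item $\sep_\alpha$ takes $\alpha$-codes $(c_{j,0},c_{j,1})_{j \in \N}$, no pair being both true. It returns some $y \in \Cantor$ such that every $c_{j,y(j)}$ is false.
\item $\lex_\alpha$ takes a \emph{dimension} $n \geq 1$ and $\alpha$-codes $(c_s)_{s \in \N^n}$, at least one of them true. It returns the lexicographically least $s$ for which $c_s$ is true.
\item $\J_\alpha$ maps a sequence of codes of levels below $\alpha$, given with their levels, to the sequence of their truth values.
\end{enumerate}
\end{definition}

Thus $\sep_\alpha$ is the parallelization of $\Sigma^0_\alpha$-LLPO. At finite levels we have $\lem_{n+1} \equivW \lpo^{[n]}$, $\sep_{n+1} \equivW \C_\Cantor^{[n]}$ and $\widehat{\lem_{n+1}} \equivW \lim^{(n+1)}$; see \cite[Section 3]{lrp}.

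\begin{lemma}\label{lem:oracle}
Let $z \in \Baire$, let $X$ be an instance of $\J_\alpha$, and put $Y = z \oplus \J_\alpha(X)$. From $z$, $X$ and the relevant indices we can compute:
\begin{enumerate}
\item an $\alpha$-code for any $\Sigma^0_1(Y)$-statement;
\item for any uniformly $\Pi^0_1(Y)$ sequence of sets $K_i \subseteq \Cantor$, an instance of $\sep_\alpha$ each of whose solutions, together with $z$, uniformly computes $Y$ and points $x_i$ such that $x_i \in K_i$ whenever $K_i \neq \emptyset$.
\end{enumerate}
In particular, $\sep_\alpha \equivW \C_\Cantor \star \J_\alpha$.
\begin{proof}
A $\Sigma^0_1(Y)$-statement is a $z$-enumerable disjunction of finite conjunctions of codes from $X$ and their negations. So (1) follows from Lemma \ref{lem:codes}.

For (2), each bit of $\J_\alpha(X)$ is recovered from the pair of statements that it is $1$ and that it is $0$. Let $K_i$ be the set of paths through a $Y$-computable tree $T_i$. For each node $u$ and $e \in \{0,1\}$, consider the statement that at some length $ue$ has no extension in $T_i$ while $u(1-e)$ has one. It is $\Sigma^0_1(Y)$, and it cannot hold for both values of $e$. If $u$ lies on a path and the statement fails for $e$, then $ue$ lies on a path. Following a solution from the root therefore gives $x_i$.

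This shows $\C_\Cantor \star \J_\alpha \leqW \sep_\alpha$. Conversely, once $\J_\alpha$ has evaluated the immediate subcodes of a $\sep_\alpha$-instance, its solutions form a $\Pi^0_1$-class.
\end{proof}
\end{lemma}

\begin{lemma}\label{lem:easy}
$\lem_\alpha^* \leqW \lex_\alpha$ and $\sep_\alpha \times \lex_\alpha \leqW \widehat{\lem_\alpha}$.
\begin{proof}
Given $c_1,\dots,c_k$, consider the set of those $s \in \{0,1\}^k$ such that $c_i$ is true whenever $s_i = 0$. Its least element has $s_i = 0$ exactly for the true $c_i$.

For the second claim, decide all codes in the $\sep_\alpha$-instance. Also decide, for each $s \in \N^{\leq n}$, whether $s$ extends to a member of the set given to $\lex_\alpha$. The least member is then found coordinate by coordinate.
\end{proof}
\end{lemma}

\section{Determinacy at the countable levels}
The upper bound rests on the idea of \cite[Theorem 3.7]{nmt} and \cite[Lemma 11]{lrp}: once the subgames of lower level are solved, an open game remains. We carry this out at all nodes simultaneously. In the next lemma, the players are $0$ and $1$, and a play is won by its eventual label.

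\begin{lemma}\label{lem:greedy}
For a win/lose game given by an approximation $(r,\ell)$, there are a map $W : \{0,1\}^* \to \{0,1\}$ and a non-empty set of profiles, called \emph{greedy}, with the following properties.
\begin{enumerate}
\item If player $W(u)$ follows a greedy profile from $u$, then he wins, and $W$ is constant along the play from $u$.
\item From the game we can compute, for each $u$, an $r(u)$-code $e_u$ that is true iff $W(u) \neq \ell(u)$.
\item Let $Y$ consist of the game and the truth values of all $e_u$ with $r(u) < \alpha$. Then, uniformly, the statement $W(u) \neq \ell(u)$ is $\Sigma^0_1(Y)$ for every $u$, and the greedy profiles form a $\Pi^0_1(Y)$-class.
\end{enumerate}
\begin{proof}
We define $W(u)$ by recursion on $r(u)$. Put $t = 1-\ell(u)$, and call the minimal extensions $w$ of $u$ with $r(w) < r(u)$ the \emph{exits} of $u$. Let $h(u)$ be the least $k$ such that $t$ can force the play, within $k$ moves from $u$, to an exit $w$ with $W(w) = t$. Let $h(u) = \infty$ if there is no such $k$. Set $W(u) = t$ iff $h(u) < \infty$. Further, put
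\[h(u,i) = \begin{cases} h(ui) & \text{if } r(ui) = r(u),\\ 0 & \text{if } r(ui) < r(u) \text{ and } W(ui) = t,\\ \infty & \text{otherwise.}\end{cases}\]
Then $h(u) = 1+\min_i h(u,i)$ if $t$ owns $u$, and $h(u) = 1+\max_i h(u,i)$ otherwise. A profile is greedy if at each node it picks an $i$ attaining this minimum or maximum.

(1) We use induction on $r(u)$. If $W(u) = t$, then $h$ is finite and strictly decreasing along the play until an exit is reached, and that exit has $W = t$. If $W(u) = \ell(u)$, then $h$ stays infinite as long as the counter is unchanged. So either the counter never drops and $\ell(u)$ wins, or an exit with $W = \ell(u)$ is reached. At an exit, the induction hypothesis applies.

(2) If $r(u) = 0$, there are no exits and $e_u$ is the value \emph{false}. Otherwise, $h(u) \leq k$ is a Boolean combination, computable from the game, of the finitely many $e_w$ for exits $w$ of length at most $|u|+k$. These have levels below $r(u)$, so Lemma \ref{lem:codes} yields an $r(u)$-code for $\exists k\ h(u) \leq k$. Effective transfinite recursion completes the construction.

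(3) Exits have counters below $\alpha$, so $h(u) \leq k$ and $h(u,i) \leq k$ are $Y$-decidable. The inequality $h(u,i) \leq h(u,i')$ says that $h(u,i') \leq k$ implies $h(u,i) \leq k$ for all $k$. It is therefore $\Pi^0_1(Y)$.
\end{proof}
\end{lemma}

For the lower bound we use the usual game for evaluating a formula, as in \cite[Lemma 14]{lrp}. The game $V(c)$ for a $\beta$-code $c$ is played by a \emph{prover} and a \emph{refuter}. If $\beta = 0$, the prover wins every play if $c$ is true, and loses every play otherwise. If $c = (\beta_j,c_j)_j$, the prover names a number $j$, losing if he stalls, and then $V(c_j)$ is played with the roles exchanged.

\begin{lemma}\label{lem:verify}
The prover has a winning strategy in $V(c)$ if $c$ is true, and the refuter has one otherwise. From a $\beta$-code $c$ we can compute an approximation of the prover's winning set with all counters at most $\beta$. If $\beta = \alpha$, it is a $\D_\alpha$-name.
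\begin{proof}
The first claim follows by induction. For $\beta = 0$, use counter $0$ and a constant label. Otherwise, give the nodes $0^j$ counter $\beta$ and label $0$. Below $0^j1$, use the approximation for $V(c_j)$ with flipped labels.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:det}
$\win_\alpha \equivW \lem_\alpha$ and $\Det_\alpha \equivW \sep_\alpha$.
\begin{proof}
Lemma \ref{lem:greedy}(2) at the root gives $\win_\alpha \leqW \lem_\alpha$, and Lemma \ref{lem:verify} gives the converse. Greedy profiles are Nash equilibria, so Lemmas \ref{lem:greedy}(3) and \ref{lem:oracle} give $\Det_\alpha \leqW \sep_\alpha$.

Given an instance $(c_{j,0},c_{j,1})_j$ of $\sep_\alpha$, define the \emph{separation game} $H$ as follows. Player $b$ names $j$, losing if he stalls. Player $a$ picks $i \in \{0,1\}$, and then $V(c_{j,i})$ is played with $b$ as prover. Giving counter $\alpha$ and label $0$ to all nodes before these subgames shows that $b$'s winning set is in $\D_\alpha$.

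Player $a$ has a winning strategy in $H$, so his strategy in any Nash equilibrium is winning. A winning strategy answers each $j$ with an $i$ such that $c_{j,i}$ is false, and thus solves the instance.
\end{proof}
\end{theorem}

\section{The complexity of constructing equilibria}
We first treat antagonistic games, along the lines of \cite[Theorems 21 and 23]{lrp}.

\begin{proposition}\label{prop:apupper}
$\NE^{ap}_\alpha \leqW \sep_\alpha \times \lem_\alpha^*$ and $\spe_\alpha \leqW \widehat{\lem_\alpha}$.
\begin{proof}
Call the players $a$ and $b$. Order the outcomes by $b$'s preference, and let $o^+$ be the successor of $o$. One use of $\sep_\alpha$ gives, for every $o$, a greedy profile $\sigma_o$ for the win/lose game in which $b$ aims at $v \succeq o$. Let $\val(u)$ be the greatest $o$ such that $b$ wins this game from $u$. Finitely many uses of $\lem_\alpha$ determine $\val(u)$.

For a Nash equilibrium, let $o$ be the value of the root. Let $b$ follow $\sigma_o$ and $a$ follow $\sigma_{o^+}$ (arbitrarily, if $o$ is maximal). Then $b$ guarantees at least $o$, and $a$ guarantees at most $o$.

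With $\widehat{\lem_\alpha}$ we obtain all $\sigma_o$ and all values. At a node $u$, let $b$ move as $\sigma_{\val(u)}$ does, and let $a$ move as $\sigma_{\val(u)^+}$ does (arbitrarily, if $\val(u)$ is maximal). Suppose $b$ plays this way from some node $w$. By Lemma \ref{lem:greedy}(1), $\val$ does not decrease, so it stabilizes at some $o \succeq \val(w)$. From then on $b$ follows $\sigma_o$, so the outcome is at least $\val(w)$. Symmetrically, $a$ guarantees at most $\val(w)$ from $w$. Hence the profile is subgame-perfect.
\end{proof}
\end{proposition}

For general preferences we will first choose greedy profiles, and then ask questions about the profiles chosen. An \emph{$n$-round procedure} with oracle $Z$ is an algorithm that, $n$ times in succession, writes down a finite list of $\Sigma^0_1(Z)$-statements and is told which are true. Afterwards it computes its output. The next lemma makes such questions independent of the earlier choice. The idea of maximizing the negative answers comes from the low basis theorem of \name{Jockusch} and \name{Soare} \cite{js}; see also \cite{bbp}.

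\begin{lemma}\label{lem:rounds}
Suppose that from each name $z$ of an instance of $f$ we can compute an instance $X$ of $\J_\alpha$, a number $n \geq 1$, and indices for the following objects, where $Y = z \oplus \J_\alpha(X)$:
\begin{enumerate}
\item a non-empty $\Pi^0_1(Y)$-class $K \subseteq \Cantor$;
\item an $n$-round procedure that solves the instance with oracle $Y \oplus x$, for every $x \in K$.
\end{enumerate}
Then $f \leqW \sep_\alpha \times \lex_\alpha$, using $\lex_\alpha$ in dimension $n$.
\begin{proof}
A \emph{transcript} is a sequence of $n$ finite lists of answers. Its \emph{weight} is the element of $\N^n$ that counts the negative answers in each list. Call a transcript \emph{sound for $x$} if the procedure, run with oracle $Y \oplus x$ on these answers, produces $n$ lists of the matching lengths, and every statement answered positively is true. Soundness is $\Sigma^0_1(Y \oplus x)$.

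For $x \in K$, the correct transcript is sound, and every other sound transcript has lexicographically greater weight. Indeed, in the first round where the two differ they answer the same questions, and the incorrect one has strictly fewer positive answers.

For $s \in \N^n$, let $U_s$ be the set of those $x$ that have a sound transcript of weight at most $s$. Put $K_s = K \setminus \bigcup_{t < s} U_t$. The $U_s$ are uniformly $\Sigma^0_1(Y)$, increase with $s$, and cover $K$. By compactness, the set $S = \{s \mid K \subseteq U_s\}$ is non-empty and $\Sigma^0_1(Y)$.

By Lemma \ref{lem:oracle}, $\lex_\alpha$ gives $s^* = \min S$. In parallel, $\sep_\alpha$ gives $Y$ and a point $x_s$ in each non-empty $K_s$. The set $K_{s^*}$ is non-empty, since otherwise compactness would give $K \subseteq U_t$ for some $t < s^*$. The correct transcript for $x_{s^*}$ has weight exactly $s^*$. We find it by searching for a sound transcript of that weight, and then run the procedure.
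\end{proof}
\end{lemma}

\begin{proposition}\label{prop:lex1}
$\lex_1 \equivW \coprod_{n \in \N} (\lpo^*)^{(n)}$.
\begin{proof}
Suppose we know the first $i$ coordinates of the least element of an enumerated set $S \subseteq \N^n$. Searching for any element of $S$ that begins with them bounds the next coordinate, which one use of $\lpo^*$ then determines.

Conversely, $(\lpo^*)^{(n)}$ is solved by an $n$-round procedure. As in the previous proof, we can enumerate the weights of its sound transcripts, and the least weight identifies the correct one.
\end{proof}
\end{proposition}

Our construction of equilibria follows the plan of \name{Le Roux} \cite{leroux}: players improve their guarantees along the play, and deviations are punished. Implemented directly, this asks about infinitely many nodes, as in \cite[Theorem 22]{lrp}. Even asking whether an improvement is ever possible is too expensive, since for a $\overline{\D_\alpha}$-target this is a $\Sigma^0_{\alpha+1}$-question. However, a play that never leaves the top counter of such a target already lies in the target, so in that case the question need not be asked.

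\begin{theorem}\label{thm:upper}
$\NE_\alpha \leqW \sep_\alpha \times \lex_\alpha$. For games with $m$ outcomes, dimension $1+3m\cdot m!$ suffices.
\begin{proof}
The \emph{team} of a player consists of all players with the same preference. For each player $a$ and outcome $o$, let $G_{a,o}$ be the win/lose game in which the team of $a$ aims at $v \succeq_a o$ against everyone else. Say that $a$ \emph{secures $o$ at $u$} if his team wins $G_{a,o}$ from $u$.

Let $Y$ join the input with the oracles of Lemma \ref{lem:greedy}(3) for all $G_{a,o}$. Let $K$ be the $\Pi^0_1(Y)$-class of families $x = (\sigma_{a,o})$ of greedy profiles for these games. By Lemma \ref{lem:rounds}, it suffices to describe a procedure with oracle $Y \oplus x$.

Call $u$ \emph{doubtful} for $(a,o)$ if it has counter $\alpha$ and label $1$ in the approximation of $\{p \mid v(p) \succeq_a o\}$. By Lemma \ref{lem:greedy}, the statement that $a$ secures $o$ at $u$ is $\Pi^0_1(Y)$ if $u$ is doubtful, and $\Sigma^0_1(Y)$ otherwise. In both cases one question decides it. The doubtful nodes on any play form an initial segment of that play.

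\emph{Preparation.} In one round we ask which of the $m!$ linear orders occur as preferences, and then search for one representative of each team. From now on, each representative owns all nodes of his team. A Nash equilibrium of this merged game is one of the original game, as a deviation by a member is a deviation by the team.

We maintain a node $w$ and an outcome $o_a$ for each representative $a$. Call $(a,o)$ \emph{pending} if $o \succ_a o_a$. The invariants are:
\begin{enumerate}
\item[(I1)] each $a$ secures $o_a$ at $w$;
\item[(I2)] for no pending $(a,o)$ does $a$ secure $o$ at a proper prefix of $w$.
\end{enumerate}
Initially, $w$ is the root and $o_a$ is the worst outcome for $a$.

\emph{One phase.} Let $q$ be the play through $w$ in which each $a$ follows $\sigma_{a,o_a}$ from $w$. It is computable from the oracle. By Lemma \ref{lem:greedy}(1), we have $v(q) \succeq_a o_a$, and $a$ secures $o_a$ at every node of $q$ from $w$ on. We use three rounds.
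\begin{enumerate}
\item For each pending pair $(a,o)$, ask whether some node of $q$ is not doubtful. If so, search for the first such node. If not, call the pair \emph{harmless}; in this case $v(q) \succeq_a o$.
\item For each pending pair $(a,o)$ that is not harmless, decide whether $a$ secures $o$ at some node of $q$. This takes one question for each of the finitely many doubtful nodes on $q$, and one question for all other nodes together. If no such node exists for any of these pairs, go to the final step. Otherwise find such a node $u^*$. It extends $w$ by (I2).
\item For all pending pairs $(a,o)$, harmless or not, and all nodes $u$ from $w$ to $u^*$, decide whether $a$ secures $o$ at $u$. Take the shortest $u$ at which this happens, and a corresponding pair $(a,o)$. Put $w := u$ and $o_a := o$.
\end{enumerate}
The update preserves (I1) by the properties of $q$, and (I2) by the minimality of $u$. Each update raises some $o_a$, so there are at most $m!(m-1)$ updates. The final step is therefore reached within $1+3m\cdot m!$ rounds, and we pad with empty rounds.

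\emph{Final step.} For each $a$, let $\hat o_a$ be the $\prec_a$-least $o$ such that $(a,o)$ is pending and not harmless, if there is one. Every outcome $o \prec_a \hat o_a$ satisfies $o \preceq_a v(q)$, because either $o \preceq_a o_a$ or $(a,o)$ is harmless. For the same reason, $v(q)$ is the best outcome for $a$ if $\hat o_a$ is undefined. By the second round, $a$ secures $\hat o_a$ at no node of $q$.

We output the following profile. On $q$, it follows $q$. At a node off $q$, let $a$ own its longest prefix on $q$, and move as $\sigma_{a,\hat o_a}$ does (arbitrarily, if $\hat o_a$ is undefined).

Suppose $a$ alone deviates and changes the play, and that $\hat o_a$ is defined. The play leaves $q$ at a node owned by $a$, from which his opponents win $G_{a,\hat o_a}$. They follow a greedy profile for that game from there on. So the outcome is $\prec_a \hat o_a$, and hence $\preceq_a v(q)$. Thus we have a Nash equilibrium.
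\end{proof}
\end{theorem}

\section{Extracting information from equilibria}
All games in this section have two players, $a$ and $b$. We say that an upper set of outcomes is in $\D_\alpha$ if the corresponding set of plays is; in every case a name will be computable from the data. We repeatedly use the following fact. If an equilibrium play passes through a node, then no player can guarantee from that node an outcome he strictly prefers to the equilibrium outcome.

The first lemma adapts \cite[Lemma 25]{lrp}.

\begin{lemma}\label{lem:adjoin}
Let $G$ be a game at level $\alpha$ in which all upper sets of $b$ are in $\D_\alpha$, and let $H$ be a separation game. We can compute a game $G'$ at level $\alpha$ each of whose Nash equilibria contains a Nash equilibrium of $G$ and a winning strategy for $a$ in $H$. If $G$ is antagonistic, $G'$ can be chosen antagonistic.
\begin{proof}
In $G'$, player $b$ first chooses between $G$ and $H$. In $H$ the outcome is $h_a$ if $a$ wins and $h_b$ if $b$ wins. Player $b$ ranks $h_b$ above and $h_a$ below all outcomes of $G$. His upper sets are in $\D_\alpha$ on both halves of the tree, and hence in $\D_\alpha$.

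In the antagonistic case, $a$ has the inverse preference, so his upper sets are in $\overline{\D_\alpha}$. Otherwise, $a$ ranks $h_b \prec_a h_a$ below all outcomes of $G$. Each of his upper sets is then empty or full on one of the two halves, so it is in $\D_\alpha \cup \overline{\D_\alpha}$.

In both cases $h_b \prec_a h_a$. If an equilibrium play entered $H$, its outcome would be $h_a$, since $a$ can win $H$; but then $b$ would gain by choosing $G$. So the play enters $G$, and the profile restricts to an equilibrium of $G$. The strategy of $a$ in $H$ is winning, as otherwise $b$ could deviate and obtain $h_b$.
\end{proof}
\end{lemma}

The next two games are variants of those in \cite[Lemmas 24 and 28]{lrp}.

\begin{proposition}\label{prop:aplower}
$\sep_\alpha \times \lem_\alpha^* \leqW \NE^{ap}_\alpha$ and $\widehat{\lem_\alpha} \leqW \spe_\alpha$.
\begin{proof}
We use numerical outcomes, which $b$ maximizes and $a$ minimizes.

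Given $\alpha$-codes $c_1,\dots,c_k$, let $b$ announce a set $T \subseteq \{1,\dots,k\}$. If $T = \emptyset$, the outcome is $0$. Otherwise $a$ picks $i \in T$, and $V(c_i)$ is played with $b$ as prover. The outcome is $|T|$ if $b$ wins and $-1$ if he loses. The upper sets of $b$ are in $\D_\alpha$.

Let $T^*$ be the set of indices of the true codes. Player $b$ can guarantee $|T^*|$, while $a$ can force $-1$ after any announcement $T \not\subseteq T^*$. So in an equilibrium $T \subseteq T^*$ and $|T| \geq |T^*|$, that is, $T = T^*$. Lemma \ref{lem:adjoin} now gives the first reduction.

Given $\alpha$-codes $(c_j)_{j \in \N}$, let $b$ name a number $j$, with outcome $0$ if he stalls. He then chooses between the outcome $\frac12$ and being prover in $V(c_j)$, where winning gives $1$ and losing gives $0$. His upper sets are in $\D_\alpha$. In a subgame-perfect equilibrium he chooses $V(c_j)$ iff $c_j$ is true.
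\end{proof}
\end{proposition}

To encode $\lex_\alpha$, we let the players compete to be the first to make a true claim. Both dislike the play in which no claim is ever made, so the game is not antagonistic. The preferences must also exclude equilibria sustained by threats. For this reason, a player who stalls after making a claim receives an outcome that his opponent prefers to having a claim of his own refuted.

\begin{theorem}\label{thm:lower}
$\sep_\alpha \times \lex_\alpha \leqW \NE_\alpha$, using only games with two players.
\begin{proof}
Let a non-empty set $S \subseteq \N^n$ be given by $\alpha$-codes. For each $s \in \N^{\leq n}$, compute an $\alpha$-code $(\beta_{s,j},d_{s,j})_j$ for the statement that $s$ extends to an element of $S$. Call $j$ a \emph{witness for $s$} if $d_{s,j}$ is false. So $s$ extends to an element of $S$ iff it has a witness.

\emph{The game.} We define games $G_s$ by downward recursion on $i = |s|$. If $i = n$, every play has outcome $\top$. If $i < n$, then $G_s$ proceeds in turns $k = 0,1,2,\dots$. In turn $k$, first $a$ and then $b$ may either pass or \emph{claim} $sk$. The first claim ends the turns. If nobody ever claims, the outcome is $z_i$.

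The claimant must name a number $j$. If he stalls, the outcome is $x_i^0$ if he is $a$, and $y_i^0$ if he is $b$. The \emph{test} of the claim is the game $V(d_{sk,j})$ with the claimant as refuter. The claimant can win it if $j$ is a witness for $sk$, and his opponent can win it otherwise.
\begin{itemize}
\item If $b$ is the claimant, the test is played. The outcome is $y_i^+$ if $b$ wins it and $y_i^-$ otherwise.
\item If $a$ is the claimant, $b$ may \emph{accept}, and the play continues with $G_{sk}$. Otherwise the test is played. The outcome is $x_i^+$ if $a$ wins it and $x_i^-$ otherwise.
\end{itemize}
Turn $k$ looks as follows, with claims drawn to the left.
\begin{center}
\begin{tikzpicture}[level distance=10mm]
\node{$a$}[sibling distance=66mm]
 child{node{$a$ names $j$, or $x_i^0$}
   child{node{$b$}[sibling distance=26mm]
     child{node{test: $x_i^+$ or $x_i^-$}}
     child{node{$G_{sk}$}}}}
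 child{node{$b$}[sibling distance=36mm]
   child{node{$b$ names $j$, or $y_i^0$}
     child{node{test: $y_i^+$ or $y_i^-$}}}
   child{node{turn $k+1$}}};
\end{tikzpicture}
\end{center}

Put $O_n = \{\top\}$, and let $O_i$ consist of $O_{i+1}$ and the seven new outcomes. The preferences on $O_i$ extend those on $O_{i+1}$, which is placed as a block:
\begin{align*}
a:\quad & z_i \prec x_i^0 \prec x_i^- \prec y_i^0 \prec y_i^+ \prec y_i^- \prec O_{i+1} \prec x_i^+,\\
b:\quad & z_i \prec y_i^0 \prec y_i^- \prec x_i^0 \prec x_i^+ \prec O_{i+1} \prec x_i^- \prec y_i^+.
\end{align*}
Let $G$ be the game $G_s$ for the empty sequence $s$.

\emph{All upper sets are in $\D_\alpha$.} Give each node outside the tests a \emph{default} outcome. For $|s| = i < n$, this is $z_i$ during the turns of $G_s$. It is $x_i^0$ after a claim by $a$, up to and including $b$'s decision whether to accept. It is $y_i^0$ while $b$ names his number. For $|s| = n$ it is $\top$.

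Inspecting the two orders shows that every play through such a node is at least as good as the node's default, for both players. Moreover, the outcome of a play that enters no test is the default of almost all its nodes.

Let $U$ be an upper set for either player. If a node has a prefix whose default is in $U$, give it counter $0$ and label $1$. Give all other nodes outside the tests counter $\alpha$ and label $0$. Within any remaining test, the plays with outcome in $U$ are none, all, or the winning set of one player. As $\beta_{sk,j} < \alpha$, Lemma \ref{lem:verify} provides an approximation of this set with counters below $\alpha$, which we use there. Altogether we have a $\D_\alpha$-name for $v^{-1}(U)$.

\emph{The equilibria.} Suppose that the play of a Nash equilibrium reaches $G_s$, where $|s| = i < n$ and $s$ has a witness. Let $k^*$ be least such that $sk^*$ has a witness. We show that the play goes on to $G_{sk^*}$.

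Each player has an \emph{honest} strategy in $G_s$: pass before turn $k^*$, claim $sk^*$, name a witness, and win the test if it is played. If $a$ is honest, the outcome lies in $\{y_i^0,y_i^+,y_i^-,x_i^+\} \cup O_{i+1}$. So the equilibrium outcome is none of $z_i$, $x_i^0$, $x_i^-$. If $b$ is honest, the outcome lies in $\{x_i^0,x_i^+,x_i^-,y_i^+\} \cup O_{i+1}$. So the equilibrium outcome is neither $y_i^0$ nor $y_i^-$.

It is not $x_i^+$, because $b$ would gain by accepting the claim.

Suppose it is $y_i^+$, after $b$ has claimed $sk$ and named $j$. Then $j$ is a witness for $sk$, since otherwise $a$ could win the test and obtain $y_i^-$. Hence $k \geq k^*$, and $a$ passed in turn $k^*$. By claiming honestly there, he would obtain $x_i^+$ or an outcome in $O_{i+1}$. He prefers all of these to $y_i^+$, a contradiction.

So the outcome lies in $O_{i+1}$. That is, $a$ claims some $sk$ and names some $j$, and $b$ accepts. Then $j$ is a witness for $sk$, since otherwise $b$ could obtain $x_i^-$. Hence $k \geq k^*$. If $k > k^*$, then $b$ passed in turn $k^*$, where claiming honestly would have given him $y_i^+$. Therefore $k = k^*$.

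By induction, every equilibrium play of $G$ reaches $G_{\min S}$ after finitely many moves. So we can compute $\min S$ from any equilibrium. An application of Lemma \ref{lem:adjoin} finishes the proof.
\end{proof}
\end{theorem}

\section{The classification}
To separate the degrees, we ask which subsets of Cantor space they can decide. Let $\D_\theta(\Sigma^0_\alpha)$ be defined like $\D_\theta$, with (boldface) $\Sigma^0_\alpha$-sets in place of open sets. On Cantor space these classes increase strictly with $\theta < \omega_1$ and are contained in $\Delta^0_{\alpha+1}$ \cite[Section 22.E]{kechris}. By induction on $\alpha$, a set $A \subseteq \Cantor$ is $\Sigma^0_\alpha$ iff there is a continuous map sending each $p$ to an $\alpha$-code that is true exactly when $p \in A$. We write $\chi_A$ for the characteristic function of $A$.

\begin{lemma}\label{lem:level}
Let $I \subseteq \N^n$ have order type $\theta$. Suppose that $\chi_A$ is continuously reducible to $\sep_\alpha \times \lex_\alpha$, and that all sets given to $\lex_\alpha$ are subsets of $I$. Then $A \in \D_{2\cdot\theta}(\Sigma^0_\alpha)$.
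\begin{proof}
On input $p$, let the reduction produce $(c_{j,0}(p),c_{j,1}(p))_j$ and $S(p) \subseteq I$. Let $\Psi$ be its backward map. For $s \in I$ and $e \in \{0,1\}$, let $A_{s,e}$ be the set of those $p$ for which $s \in S(p)$ and there is an $N$ such that every $\tau \in \{0,1\}^N$ satisfies one of the following:
\begin{itemize}
\item $c_{j,\tau(j)}(p)$ is true for some $j < N$;
\item $\Psi$ outputs $e$ on $p$, $s$ and the finite part $\tau$ of a solution.
\end{itemize}
Each $A_{s,e}$ is $\Sigma^0_\alpha$. If $s < \min S(p)$, then $p$ is in neither $A_{s,0}$ nor $A_{s,1}$. If $s = \min S(p)$, then $p \in A_{s,\chi_A(p)}$ by compactness, and $p \notin A_{s,1-\chi_A(p)}$ because the $\sep_\alpha$-instance has a solution.

Order $I \times \{0,1\}$ lexicographically. It has the even order type $2\cdot\theta$, and $(s,e)$ has parity $e$. We have shown that $p \in A$ iff the least $(s,e)$ with $p \in A_{s,e}$ is odd.
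\end{proof}
\end{lemma}

\begin{theorem}\label{thm:main}
For every countable ordinal $\alpha \geq 1$ we have $\win_\alpha \equivW \lem_\alpha$ and
\[\begin{array}{ccccccc}
\Det_\alpha & \leW & \NE^{ap}_\alpha & \leW & \NE_\alpha & \leW & \spe_\alpha,
\end{array}\]
where these four problems are equivalent, respectively, to
\[\sep_\alpha, \qquad \sep_\alpha \times \lem_\alpha^*, \qquad \sep_\alpha \times \lex_\alpha, \qquad \widehat{\lem_\alpha}.\]
The restriction of $\NE_\alpha$ to two players is equivalent to $\NE_\alpha$. Its restriction to at most $m$ outcomes is strictly weaker, for every $m$. All separations hold even for continuous reducibility.
\begin{proof}
The equivalences are Theorems \ref{thm:det}, \ref{thm:upper} and \ref{thm:lower} and Propositions \ref{prop:apupper} and \ref{prop:aplower}. The reductions along the chain follow from Lemma \ref{lem:easy}.

For the separations, let $A \in \D_\theta(\Sigma^0_\alpha)$ be defined by sets $(A_\eta)_{\eta<\theta}$. We first record three continuous reductions.
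\begin{itemize}
\item If $\theta$ is finite, $\chi_A$ reduces to $\lem_\alpha^*$.
\item If $\theta < \omega^n$, it reduces to $\lex_\alpha$ in dimension $n$: identify $\N^n$ with $\omega^n$, and find the least element of $\{\eta \mid p \in A_\eta\} \cup \{\theta\}$.
\item For any $\theta$, it reduces to $\widehat{\lem_\alpha}$. Indeed, $A$ and its complement are countable unions of $\Pi^0_\alpha$-sets, and we can decide membership in all of these and search.
\end{itemize}

Now consider a continuous reduction from some $\chi_A$. As $\Cantor$ is compact, the number of questions given to $\lem_\alpha^*$, or the dimension given to $\lex_\alpha$, is bounded. By padding we may take it to be constant. Lemma \ref{lem:level} then gives the following.
\begin{itemize}
\item A reduction to $\sep_\alpha$ puts $A$ in $\D_2(\Sigma^0_\alpha)$; take $I$ to be a singleton.
\item A reduction to $\sep_\alpha \times \lem_\alpha^*$ puts $A$ at a finite level; take $I = \{0,1\}^k$ as in Lemma \ref{lem:easy}.
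\item A reduction to $\sep_\alpha \times \lex_\alpha$ in dimension $n$ puts $A$ in $\D_{\omega^n}(\Sigma^0_\alpha)$, since $2\cdot\omega^n = \omega^n$.
\end{itemize}
Choosing $A \in \D_{\theta+1}(\Sigma^0_\alpha) \setminus \D_\theta(\Sigma^0_\alpha)$ for $\theta = 2$, $\omega$ and $\omega^\omega$ shows that the three reductions in the chain are strict. The choice $\theta = \omega^n$ with $n = 1+3m\cdot m!$ gives the claim about $m$ outcomes, by Theorem \ref{thm:upper}.
\end{proof}
\end{theorem}

The second theorem of the overview is the case $\alpha = 1$, combined with Proposition \ref{prop:lex1}. Since $\lex_\alpha$ returns a finite object, its contribution disappears when we pass to Turing degrees:

\begin{corollary}
Let $\alpha$ be computable. A set computes a Nash equilibrium of every computable game at level $\alpha$ iff it computes a solution to every computable instance of $\sep_\alpha$. For $\alpha = n+1$, these are the sets of PA-degree relative to $\emptyset^{(n)}$. In particular, by the low basis theorem, every computable game at level $1$ has a low Nash equilibrium.
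\end{corollary}

The distinctions also disappear when the level is not fixed. Represent a $\Delta^0_2$-set by a labelling $\ell$ that converges along every play, and define the four problems accordingly. For $\Det$, the following is a uniform counterpart of the result of \cite{nmt} on $\mathrm{ATR}_0$.

\begin{corollary}
For $\Delta^0_2$-sets, each of $\Det$, $\NE^{ap}$, $\NE$ and $\spe$ is equivalent to $\UC_\Baire$.
\begin{proof}
By \cite[Section 3]{kmp}, $\UC_\Baire$ is equivalent to finding the point in a $\Sigma^1_1$-singleton. It is also equivalent to the following task: given pairs of trees $(T_j^0,T_j^1)_{j \in \N}$ on $\N$, exactly one of each pair being ill-founded, name the ill-founded tree in each pair.

For a convergent labelling, the finite sequences of successive nodes at which it changes form a well-founded tree on $\N$. Map each node to the sequence of changes up to it. In the Kleene--Brouwer order of the tree, this map is a counter for the labelling. Concatenating these orders for all upper sets and adding endpoints, we compute a well-order relative to which the game has level $\alpha$.

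Our upper bounds use approximations directly, so they need only this order and its endpoints. They reduce all four problems to evaluating a sequence of $\alpha$-codes. The truth values of all subcodes form the unique solution of an arithmetical condition, so $\UC_\Baire$ finds them.

Conversely, given the trees, let $b$ name $j$ and $a$ pick $e \in \{0,1\}$. The players then take turns naming numbers, $a$ building a path through $T_j^e$ and $b$ one through $T_j^{1-e}$. The first player to stall or leave his tree loses. Label each node with the winner if the game is decided, and otherwise with the opponent of the player to move. One of the two trees is well-founded, so the labels converge along every play. Player $a$ has a winning strategy, and every such strategy picks the ill-founded tree for each $j$. Hence $\UC_\Baire$ reduces to $\Det$, which reduces to the other three problems.
\end{proof}
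\end{corollary}

\section{Conclusions and Outlook}
Theorem \ref{thm:main} extends the correspondence between the difference hierarchy and the Borel hierarchy to all countable levels. In particular, by Lemma \ref{lem:oracle}, the upper bound for $\Det_\omega$ in \cite[Corollary 16]{lrp} is attained. The theorem also measures the cost of dropping antagonism. This cost is the same at each level: a single round of $\Sigma^0_\alpha$-questions is replaced by a lexicographic minimization.

Two questions remain. First, we have not determined how the required dimension grows with the number $m$ of outcomes. Theorem \ref{thm:lower} encodes dimension $n$ with $7n+3$ outcomes, while Theorem \ref{thm:upper} uses dimension $1+3m\cdot m!$. Second, \cite{lrp} also considers games with countably many outcomes. There the number of improvements along a play has no finite bound, so the proof of Theorem \ref{thm:upper} does not apply, and we do not know the exact degree.

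\begin{thebibliography}{99}
\bibitem{bbp} V.~Brattka, M.~de Brecht and A.~Pauly. Closed choice and a uniform low basis theorem. \emph{Annals of Pure and Applied Logic} 163 (2012).
\bibitem{bgp} V.~Brattka, G.~Gherardi and A.~Pauly. Weihrauch complexity in computable analysis. In \emph{Handbook of Computability and Complexity in Analysis}, Springer, 2021. arXiv:1707.03202.
\bibitem{debrecht} M.~de Brecht. Levels of discontinuity, limit-computability, and jump operators. arXiv:1312.0697.
\bibitem{cp} T.~Crook and A.~Pauly. The Weihrauch degree of finding Nash equilibria in multiplayer games. arXiv:2109.00972.
\bibitem{js} C.~Jockusch and R.~Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Transactions of the AMS} 173 (1972).
\bibitem{kechris} A.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{kmp} T.~Kihara, A.~Marcone and A.~Pauly. Searching for an analogue of $\mathrm{ATR}_0$ in the Weihrauch lattice. \emph{Journal of Symbolic Logic} 85 (2020). arXiv:1812.01549.
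\bibitem{leroux} S.~Le Roux. Infinite sequential Nash equilibrium. \emph{Logical Methods in Computer Science} 9(2:3) (2013).
\bibitem{lrp} S.~Le Roux and A.~Pauly. Weihrauch degrees of finding equilibria in sequential games. arXiv:1407.5587 (whose numbering we use). Extended abstract in \emph{CiE 2015}, LNCS 9136, 246--257.
\bibitem{nemoto} T.~Nemoto. Determinacy of Wadge classes and subsystems of second order arithmetic. \emph{Mathematical Logic Quarterly} 55 (2009).
\bibitem{nmt} T.~Nemoto, M.~Ould MedSalem and K.~Tanaka. Infinite games in the Cantor space and subsystems of second order arithmetic. \emph{Mathematical Logic Quarterly} 53 (2007).
\bibitem{py} L.~Pacheco and K.~Yokoyama. Determinacy and reflection principles in second-order arithmetic. arXiv:2209.04082.
\bibitem{ordinals} A.~Pauly. Computability on the space of countable ordinals. arXiv:1501.00386.
\bibitem{pp} C.~Pradic and I.~Price. Problems with fixpoints of polynomials of polynomials. arXiv:2601.15420.
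\bibitem{rauzy} E.~Rauzy. Residual properties of finitely generated groups in the Weihrauch lattice. arXiv:2605.30138.
\end{thebibliography}

\end{document}
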